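\documentclass[11pt]{article}

\title{Order dimension is polynomial in rank for all Coxeter arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=2.2em,label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\maketitle

\begin{abstract}
We prove that the weak order of any Coxeter group of rank \(n\geq2\), finite or infinite, has order dimension at most \(n^C\) for an absolute constant \(C\). In particular, the dimension is bounded in each rank, independently of the Coxeter matrix. No such bound holds for the extended weak order, which can have infinite dimension in rank \(4\).
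\end{abstract}

\section*{Introduction}

We prove that the order dimension of weak order is polynomially bounded in the rank: there is an absolute constant \(C\) such that
\[
 \dim W\leq n^C
\]
for every Coxeter system \((W,S)\) of rank \(n\geq2\) (Theorem~\ref{thm:main}). The group may be infinite, and its Coxeter matrix is arbitrary.

The reflecting hyperplanes of \(W\), or walls, cut the Tits cone into simplicial chambers indexed by \(W\). The weak order compares two chambers by inclusion of the sets of walls separating them from the fundamental chamber. It is thus the poset of regions of a simplicial arrangement of rank \(n\), which is finite exactly when \(W\) is. Its order dimension \(\dim W\) is the least number of linear extensions needed to recover it as an intersection.

Reading showed that dimension equals rank for the classical finite groups and gave bounds in the exceptional types \cite{Reading}. Poliakova found that equality fails for \(H_4\) and \(E_6\); the case of \(H_4\) was found independently by Segovia. She then asked whether the rank of a finite simplicial arrangement bounds the dimension at all, and how fast such a bound must grow \cite[Question~2]{Poliakova}. For finite Coxeter groups, the classification and Reading's results give a linear bound. We treat the same question for all Coxeter arrangements, where no classification is available. If \(g(n)\) is the supremum of \(\dim W\) in rank \(n\), then
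\[
 5\lfloor n/4\rfloor\leq g(n)\leq n^C .
\]
The lower bound comes from products of Poliakova's example \(H_4\), since dimension is additive on products of posets with a least and a greatest element \cite{Trotter}. Our exponent \(C\) is very large, and we do not determine the exact growth of \(g\). We also make no claim about simplicial arrangements that do not come from Coxeter groups.

The closest earlier result for infinite groups is the theorem of Dranishnikov and Januszkiewicz that \(W\) embeds isometrically in a finite product of trees \cite{DJ}. A rooted tree has dimension at most \(2\), so \(\dim W\) is finite for each fixed \(W\). This argument cannot give a bound in terms of the rank, because the dihedral group \(I_2(m)\) already needs \(m\) trees. To our knowledge, even the finiteness of \(g(n)\) is new. As a by-product, we show that \(\exp(n^{O(1)})+O(n^3M)\) trees suffice, where \(M\) is the largest finite entry of the Coxeter matrix (Corollary~\ref{cor:trees}).

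The proof combines two colorings of the walls. A coarse coloring has polynomially many colors, and within one color class only polynomially many walls can obstruct the reversal of a given incomparable pair. A fine coloring has exponentially many colors and distinguishes a wall from all of its obstructions. Random sets of fine colors then avoid the obstructions at a cost logarithmic in the number of fine colors. Walls in the middle of large dihedral subsystems are handled separately, and this removes the dependence on the Coxeter matrix.

Several ingredients have precedents. Our lexicographic extensions are those of \cite{Reading}, and the final random choice follows F\"uredi and Kahn \cite{FK}. Lemmas~\ref{lem:width}, \ref{lem:grid}, \ref{lem:depth} and~\ref{lem:near} are uniform counterparts of, respectively, the Niblo--Reeves bound on pairwise crossing walls \cite{NR}, the Caprace--Przytycki Grid Lemma \cite[Lemma~2.8]{CM}, the parallel wall theorem \cite{BH}, and its strengthening by Caprace \cite{Caprace}. The constants in those results depend on \(W\), so we prove the versions we need. The facts on the imaginary cone in Section~\ref{subsec:chains} are essentially known \cite{Fu,DHR}. Lemma~\ref{lem:behrstock} is modeled on Behrstock's inequality \cite{Behrstock}, and Lemma~\ref{lem:stamp} on bounded time-stamps in distributed computing \cite{MS}.

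Two problems remain.

{\bf Question 1.} Is \(g(n)=O(n)\)?

{\bf Question 2.} Does a polynomial bound hold for all locally finite simplicial arrangements in open convex cones?

\section{Preliminaries}

Throughout, \((W,S)\) has rank \(n\geq2\), and all implied constants are absolute. We refer to \cite{BB,Humphreys} for basic facts on Coxeter groups.

\subsection{Roots, walls and weak order}

Let \(V\) have basis \((\alpha_s)_{s\in S}\) and bilinear form \(\ip{\alpha_s,\alpha_t}=-\cos(\pi/m_{st})\). Let \(\Phi=\Phi^+\sqcup\Phi^-\) be the root system, \(\Phi_I\) the subsystem of \(I\subseteq S\), and \(V^+\) the nonnegative span of the basis. The height \(\hgt(v)\) is the sum of the coordinates of \(v\). Only finitely many positive roots have height below a given bound \cite[Theorem~2.7]{HLR}. The weak order is inclusion of the sets \(\Inv(w)=\{\alpha\in\Phi^+:w^{-1}\alpha\in\Phi^-\}\).

The wall of \(\alpha\in\Phi\) divides \(W\) into the two sides \(U_\alpha=\{w:w^{-1}\alpha\in\Phi^-\}\) and \(U_{-\alpha}\). We have \(uU_\alpha=U_{u\alpha}\), and \(U_\alpha\cap U_\beta\subseteq U_\gamma\) if \(\gamma\) is a nonnegative combination of \(\alpha\) and \(\beta\). Write \(\alpha\preceq\beta\) if \(U_\beta\subseteq U_\alpha\). This is the dominance order on \(\Phi\). It is preserved by \(W\) and reversed by negation, and two roots are comparable if and only if \(\ip{\alpha,\beta}\geq1\) \cite{BH,Fu}. Chains and antichains of roots always refer to this order.

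Two roots \emph{cross} if \(|\ip{\alpha,\beta}|<1\), or equivalently if all four sets \(U_{\pm\alpha}\cap U_{\pm\beta}\) are nonempty. Two sets of roots cross if every root of one crosses every root of the other. If \(\alpha,\beta\in\Phi^+\) and \(\ip{\alpha,\beta}\leq-1\), then \(-\alpha\prec\beta\), so \(U_\alpha\cap U_\beta=\varnothing\).

A set of roots is \emph{compatible} if it lies in some \(\Inv(w)\). Two compatible roots are therefore comparable or cross. An \emph{ideal} is a subset of \(\Phi^+\) closed downwards under \(\preceq\). Inversion sets are ideals, and so are the finite sets
\[
 D(\beta)=\{\alpha\in\Phi^+:\alpha\prec\beta\},\qquad\beta\in\Phi^+.
\]
If \(J,J'\) are ideals with compatible union, then \(J\setminus J'\) crosses \(J'\setminus J\).

\subsection{Pencils}

If \(\alpha,\beta\) cross, their reflections generate a finite group, which is conjugate into a finite standard parabolic subgroup. Hence the roots in their plane form a set \(u\Phi_{\{s,t\}}\) with \(m=m_{st}<\infty\). We call the set \(X=\{\beta_1,\dots,\beta_m\}\) of positive roots in this plane, listed in angular order, a \emph{pencil} of order \(m\) and type \(\{s,t\}\). Here \(\ip{\beta_i,\beta_k}=\cos((i-k)\pi/m)\).

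For \(m\geq7\) the type is well defined. Indeed, conjugate subsets of \(S\) are related by elementary moves inside finite irreducible subdiagrams \cite{Deodhar}, and no such subdiagram properly contains \(\{s,t\}\). Two orthogonal pencils of order at least \(7\) are simultaneously conjugate to two different components of a finite standard subsystem. So pencils of the same type and of order at least \(7\) are never orthogonal.

Each set \(\Inv(w)\cap X\) is an initial or final segment of \(X\), called the \emph{sector} of \(w\). The \(2m\) sectors form a cycle, in which the distance \(d_X(w,w')\) counts the walls of \(X\) separating \(w\) from \(w'\). We fix a coset \(R_X=uW_{\{s,t\}}\) and an element \(c_X\in R_X\). The set \(R_X\) meets every sector, and only walls of \(X\) separate its elements.

The \emph{index} of \(\beta_k\) in \(X\) is \(\iota_X(\beta_k)=\min(k-1,m-k)\), so that
\begin{equation}
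 \min_{w\in U_\beta}d_X(1,w)=\iota_X(\beta)+1 .
 \label{eq:index}
\end{equation}
A positive root is \emph{deep} in \(X\) if its index there is at least \(20\). It is \emph{shallow} if its index is at most \(20\) in every pencil containing it. The overlap is intentional. Put
\begin{align*}
 \Sigma_0&=\{\cos(k\pi/m):0<k<m\leq100\},\\
 \Sigma_1&=\{\pm\cos(k\pi/m_{st}):s,t\in S,\ 0<k<m_{st}<\infty,\ k\leq41\}.
\end{align*}
Then \(|\Sigma_0|=O(1)\) and \(|\Sigma_1|=O(n^2)\). The product of two crossing shallow roots lies in \(\Sigma_1\). For a finite set \(\Sigma\), write \(Q_\Sigma(t)=\prod_{\sigma\in\Sigma}(t-\sigma)\).

\subsection{Linear extensions and counting}

A linearly ordered set \(F\subseteq\Phi^+\) defines a linear extension \(L_F\) of the weak order. In \(L_F\) we put \(y\) below \(x\) if the first element of \(F\cap(\Inv(x)\triangle\Inv(y))\) lies in \(\Inv(x)\). If this set is empty, we follow a fixed linear extension.

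We use three standard facts. First, a finite poset whose chains have size at most \(h\) and whose antichains have size at most \(a\) has at most \(ha\) elements. Second, a possibly infinite loopless digraph with out-degrees at most \(d\) has a proper coloring with \(2d+1\) colors. Third, if \(v_1,\dots,v_r\in V\) and polynomials \(p_1,\dots,p_r\) of degree at most \(d\) satisfy \(p_k(v_k)\neq0\) and \(p_k(v_i)=0\) for \(i<k\), then the \(p_k\) are linearly independent, so
\begin{equation}
 r\leq\min\{(n+1)^d,(d+1)^n\}.
 \label{eq:poly}
\end{equation}

\section{Crossing walls}

\subsection{Antichains}

A root is \emph{oblique} to a pencil \(X\) if it is neither in \(\pm X\) nor orthogonal to \(X\). This holds in particular if it is strictly comparable with a root of \(\pm X\).

\begin{lemma}
\label{lem:collar}
Let \(\gamma\) be oblique to a pencil \(X\) of order \(m\geq7\), and let \(\gamma_X\) be its orthogonal projection to the plane of \(X\).
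\begin{enumerate}
\item \(\ip{\gamma_X,\gamma_X}\geq1/(4\sin^2(\pi/m))\).
\item At most six roots of \(X\) cross \(\gamma\), and any two of them satisfy \(|\ip{\beta,\beta'}|\geq\cos(5\pi/m)\).
\item One of the sets \(U_{\pm\gamma}\), called the \emph{narrow side}, lies on a single side of each wall of \(X\) not crossing \(\gamma\). It thus has \(d_X\)-diameter at most \(6\). It is \(U_\gamma\) if \(\beta\prec\gamma\) for some \(\beta\in\pm X\).
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that \(X\) is spanned by simple roots \(\alpha_s,\alpha_t\). By \cite{Dyer}, the reflection subgroup generated by \(s,t,s_\gamma\) has at most three simple roots, including \(\alpha_s,\alpha_t\), and their mutual products are of the form \(-\cos(\pi/k)\) or at most \(-1\). They span \(\gamma\), so there is a third one, \(\eta\), independent of the other two. The coefficient \(a\) of \(\eta\) in \(\gamma\) is nonzero. It satisfies \(|a|\geq1\), as do all nonzero coefficients of roots, by the usual reduction to dihedral groups \cite[Section~5.4]{Humphreys}.

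Put \(p=-\ip{\eta,\alpha_s}\) and \(q=-\ip{\eta,\alpha_t}\). They are nonnegative and not both zero, since otherwise \(\gamma=\pm\eta\) would be orthogonal to \(X\). So one is at least \(1/2\), and
\[
 \ip{\eta_X,\eta_X}=\frac{p^2+q^2+2pq\cos(\pi/m)}{\sin^2(\pi/m)}\geq\frac1{4\sin^2(\pi/m)}>1.
\]
Since \(\gamma-\gamma_X=a(\eta-\eta_X)\), we have \(\ip{\gamma_X,\gamma_X}-1=a^2(\ip{\eta_X,\eta_X}-1)\). This gives (a).

If \(\beta\in X\) crosses \(\gamma\), its angle \(\theta\) with \(\gamma_X\) satisfies \(|\cos\theta|<2\sin(\pi/m)\leq\sin(3\pi/m)\). So \(\theta\) lies, modulo \(\pi\), in an open interval of length \(6\pi/m\). This gives (b). Every other root of \(X\) is, up to sign, comparable with \(\gamma\). No two roots of \(\pm X\) are strictly comparable, so these signed roots are all below \(\gamma\) or all above it. This gives (c).
\end{proof}

\begin{lemma}
\label{lem:width}
A compatible antichain with at most \(r\geq1\) roots in each pencil has size at most \(rn^{O(1)}\). In particular, compatible antichains of shallow roots have size at most some \(\omega=n^{O(1)}\).
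\end{lemma}

\begin{proof}
Let \(A\) be a maximal subset with no three roots in a pencil. The antichain has at most \(r|A|^2\) elements. Join two roots of \(A\) if they are not orthogonal and their pencil has order greater than \(100\).

Consider a triangle \(\alpha,\beta,\gamma\) of this graph. By Lemma~\ref{lem:collar}(b), its three products \(a,b,c\) have absolute values in \((0.98,1)\). They are not all negative. Otherwise \(s_\alpha\beta\), a positive combination of \(\alpha\) and \(\beta\), would be compatible with \(\gamma\), although \(\ip{s_\alpha\beta,\gamma}<-1\). They are not all positive either. Otherwise the Gram determinant \((1-a^2)(1-b^2)-(c-ab)^2\) would exceed \(-0.01\). But if \(X\) is the pencil of \(\alpha,\beta\) and \(m\) its order, Lemma~\ref{lem:collar}(a) shows that this determinant is
\[
 (1-\ip{\alpha,\beta}^2)(1-\ip{\gamma_X,\gamma_X})\leq\sin^2(\pi/m)-\tfrac14<-0.2.
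\]
Coloring the edges by sign, we conclude that the graph has no \(K_6\).

In an independent set all products lie in \(\Sigma_0\). By \eqref{eq:poly}, applied to the polynomials \(Q_{\Sigma_0}(\ip{\,\cdot\,,\alpha})\), such a set has size at most \(N=(n+1)^{|\Sigma_0|}\). Ramsey's theorem gives \(|A|\leq\binom{N+5}{5}\). Finally, a pencil contains at most \(42\) shallow roots.
\end{proof}

\subsection{Chains}
\label{subsec:chains}

Call \(\delta\in V^+\) \emph{reduced} if \(\ip{\delta,\alpha_s}\leq0\) for all \(s\), and put \(Z(\delta)=\{s:\ip{\delta,\alpha_s}=0\}\). If \(\delta\) is reduced and \(\ell(sw)>\ell(w)\), then \(sw\delta-w\delta=-2\ip{\delta,w^{-1}\alpha_s}\alpha_s\in V^+\). Hence \(w\delta-\delta\in V^+\) for all \(w\). If \(w\notin W_{Z(\delta)}\), this difference has a positive coordinate outside \(Z(\delta)\), namely at the rightmost such letter in a reduced word for \(w\). So \(\delta\) is the only reduced vector in its orbit, and its stabilizer is \(W_{Z(\delta)}\).

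\begin{lemma}
\label{lem:midpoint}
If \(-\alpha\prec\beta\), there is \(u\in W\) such that \(u\alpha,u\beta\in\Phi^+\) and \(u(\alpha+\beta)\) is reduced.
\end{lemma}

\begin{proof}
Both roots are positive when \(u^{-1}\in U_{-\alpha}\setminus U_\beta\). Among such \(u\), minimize the height of \(\delta=u(\alpha+\beta)\). We have \(\ip{\delta,u\alpha}=\ip{\delta,u\beta}=1+\ip{\alpha,\beta}\leq0\). If \(\ip{\delta,\alpha_s}>0\), then \(\alpha_s\neq u\alpha,u\beta\), so \(su\) keeps both roots positive and lowers the height.
\end{proof}

A \emph{step} is a pair of roots \(\alpha\prec\alpha'\), and its \emph{difference} is \(\delta=\alpha'-\alpha\). By Lemma~\ref{lem:midpoint}, the orbit of \(\delta\) contains a reduced vector \(\bar\delta\), and so lies in \(V^+\).

\begin{lemma}
\label{lem:labels}
The differences \(\delta,\varepsilon\) of any two steps \(\alpha\prec\alpha'\) and \(\beta\prec\beta'\) satisfy \(\ip{\delta,\varepsilon}\leq0\). The steps can be given \(O(n^3)\) labels so that the inequality is strict whenever the two labels agree and \(\alpha\) crosses \(\beta\).
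\end{lemma}

\begin{proof}
For the first claim, translate \(\delta\) to \(\bar\delta\); the translate of \(\varepsilon\) lies in \(V^+\).

Write \(\bar\delta=u\alpha'+(-u\alpha)\) as a sum of two positive roots. Roots have connected supports and these two are not orthogonal, so the support \(I\) of \(\bar\delta\) is connected. No element of \(Z(\bar\delta)\setminus I\) is adjacent to \(I\). The first part of the label is an element of \(I\).

If \(I\subseteq Z(\bar\delta)\), then \(I\) is affine, and \(\bar\delta\) spans the radical of the form on the span of \(\Phi_I\). The stabilizer of \(\bar\delta\) preserves \(\Phi_I\). So the subsystem \(\Psi=u^{-1}\Phi_I\), which contains \(\alpha\), depends only on the ray of \(\delta\). Its roots fall into \(O(n^2)\) classes modulo \(\mathbb R\delta\), and roots in one class have product \(1\). Number these classes once for each \(\Psi\). In this case the label has a second part, the number of the class of \(\alpha\).

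Suppose that \(\ip{\delta,\varepsilon}=0\) and that the supports \(I,I'\) of \(\bar\delta,\bar\varepsilon\) meet. We show that \(I\subseteq Z(\bar\delta)\) and that \(\delta,\varepsilon\) span the same ray. This suffices, since crossing roots of \(\Psi\) lie in different classes. We may assume \(\delta=\bar\delta\). Then the support of \(\varepsilon\) lies in \(Z(\delta)\), and it contains \(I'\) because \(\varepsilon-\bar\varepsilon\in V^+\). As \(I'\) is connected and meets \(I\), we get \(I'\subseteq I\cap Z(\delta)\). By symmetry, \(I=I'\) and both \(\delta\) and \(\bar\varepsilon\) span the radical. So \(\varepsilon\) is a positive multiple of some \(w\delta\). Its support lies in \(Z(\delta)\), which forces \(w\delta=\delta\).
\end{proof}

\begin{lemma}
\label{lem:grid}
Let \(\alpha_1\prec\dots\prec\alpha_p\) and \(\beta_1\prec\dots\prec\beta_q\) be crossing chains, with \(q\geq2\).
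\begin{enumerate}
\item \(\ip{\alpha_i,\beta_k}\in\Sigma_0\) for \(1<i<p\) and all \(k\).
\item For all but at most \(K\) indices \(i<p\), we have \(\ip{\alpha_{i+1}-\alpha_i,\beta_{k+1}-\beta_k}=0\) for every \(k<q\). Here \(K\) is an absolute positive integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Negating and reversing the second chain if necessary, assume \(k<q\). Let \(X\) be the pencil of \(\alpha_i,\beta_k\). The roots \(\alpha_{i-1},\alpha_{i+1},\beta_{k+1}\) are oblique to \(X\). If \(X\) has order greater than \(18\), some \(\gamma\in\pm X\) crosses none of them. Then \(\gamma\neq\pm\alpha_i,\pm\beta_k\). After possibly negating \(\gamma\), and possibly negating and reversing the first chain, we have \(\gamma=x\alpha_i-y\beta_k\) with \(x,y>0\).

The nonempty set \(U_{\alpha_{i+1}}\cap U_{-\beta_k}\) lies in \(U_\gamma\). The set \(U_{-\alpha_{i+1}}\) contains \(U_{-\alpha_i}\), and so meets both sides of \(\gamma\). Since \(\gamma\) does not cross \(\alpha_{i+1}\), we get \(U_{\alpha_{i+1}}\subseteq U_\gamma\). In the same way \(U_{\beta_{k+1}}\subseteq U_{-\gamma}\). This is impossible, because \(\alpha_{i+1}\) crosses \(\beta_{k+1}\).

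(b) The numbers \(\ip{\alpha_{i+1}-\alpha_i,\beta_q-\beta_1}\) are nonpositive, and their sum telescopes to a number greater than \(-4\). By (a), all but the first and last lie in a fixed finite set. So only boundedly many are nonzero. When one vanishes, so does each of its nonpositive summands \(\ip{\alpha_{i+1}-\alpha_i,\beta_{k+1}-\beta_k}\).
\end{proof}

\section{The coarse coloring}

\subsection{Deep roots}

All pencils in this subsection contain deep roots, and so have order at least \(41\). If \(X\neq Y\), they share at most one root, so \(R_Y\) has \(d_X\)-diameter at most \(1\).

\begin{lemma}
\label{lem:behrstock}
Let \(X,Y\) be distinct pencils that are not orthogonal.
\begin{enumerate}
\item If \(\gamma\in Y\) is oblique to \(X\), its narrow side lies within \(d_X\)-distance \(7\) of \(c_Y\).
\item If \(d_X(w,c_Y)\geq8\), then \(d_Y(w,c_X)\leq3\).
\end{enumerate}
Consequently, a root is deep in at most one pencil.
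\end{lemma}

\begin{proof}
The narrow side has diameter at most \(6\) and meets \(R_Y\), which gives (a). For (b), choose \(w'\in R_X\) with \(d_X(w',c_Y)\geq8\). By (a), no wall of \(Y\) oblique to \(X\) separates \(w\) from \(w'\). At most one root of \(Y\) lies in \(X\), and at most one is orthogonal to \(X\). So \(d_Y(w,w')\leq2\), while \(d_Y(w',c_X)\leq1\).

If a root were deep in both \(X\) and \(Y\), then \eqref{eq:index} would give \(d_X(1,c_Y)\geq20\) and \(d_Y(1,c_X)\geq20\), contrary to (b).
\end{proof}

\begin{proposition}
\label{prop:deep}
The deep roots can be partitioned into \(O(n^3)\) classes so that the deep roots of each pencil lie in one class, and two roots of one class cross only if they are deep in the same pencil.
\end{proposition}

\begin{proof}
It suffices to treat the pencils of one type with \(O(n)\) classes. No two of them are orthogonal. For \(X\neq Y\), write \(X\to Y\) if some deep root of \(Y\) is not oblique to \(X\).

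Suppose that a deep root \(\beta\) of \(X\) crosses a deep root \(\gamma\) of \(Y\neq X\). By Lemma~\ref{lem:behrstock}(b) and symmetry, assume \(d_X(1,c_Y)\leq7\). If \(\gamma\) were oblique to \(X\), its narrow side would lie within \(d_X\)-distance \(14\) of \(1\), and would miss \(U_\beta\) by \eqref{eq:index}. So \(X\to Y\). A proper coloring of the digraph therefore gives the required classes, and it remains to bound the out-degrees by \(n+8\).

Let \(\gamma\) witness \(X\to Y\); it determines \(Y\). Each side of \(\gamma\) meets at least half of the sectors of \(X\). This is clear if \(\gamma\in X\), and if \(\gamma\perp X\) then \(w\) and \(s_\gamma w\) have the same sector. Hence
\begin{equation}
 \text{each side of \(\gamma\) has an element at \(d_X\)-distance at least \(8\) from any given element.}
 \label{eq:far}
\end{equation}
Choosing \(w\in U_\gamma\) with \(d_X(w,c_Y)\geq8\) gives \(d_Y(1,c_X)\geq21-3=18\), and then \(d_X(1,c_Y)\leq3\). If \(\gamma\in X\), it follows that \(\iota_X(\gamma)\leq3\), because \(R_Y\) meets \(U_\gamma\). This accounts for at most eight pencils \(Y\).

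Now let \(\gamma_1,\gamma_2\perp X\) witness arrows to distinct pencils \(Y_1,Y_2\). By symmetry, assume \(d_{Y_2}(1,c_{Y_1})\leq7\), so that \(d_{Y_2}(c_X,c_{Y_1})\geq11\). If \(\gamma_1\) were oblique to \(Y_2\), then by \eqref{eq:far} its narrow side would contain some \(w\) with \(d_X(w,c_{Y_2})\geq8\). This would give \(d_{Y_2}(w,c_X)\leq3\) and \(d_{Y_2}(w,c_{Y_1})\leq7\), a contradiction. Also \(\gamma_1\notin Y_2\), since otherwise \(Y_2\perp X\). So \(\gamma_1\perp\gamma_2\). There are at most \(n\) pairwise orthogonal roots.
\end{proof}

For a class \(T\) of deep roots, we will also use that
\begin{equation}
 T\cap D(\gamma)=T\cap D(\gamma')\quad\text{whenever \(\gamma,\gamma'\in T\) cross.}
 \label{eq:twins}
\end{equation}
Indeed, a root \(\eta\in T\cap D(\gamma)\) is compatible with \(\gamma'\) and lies outside the pencil of \(\gamma,\gamma'\). So it is comparable with \(\gamma'\), and \(\gamma'\prec\eta\) would give \(\gamma'\prec\gamma\).

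\subsection{Shallow roots}

\begin{proposition}
\label{prop:shallow}
The shallow roots can be partitioned into \(n^{O(1)}\) classes so that, for some integer \(b=n^{O(1)}\), no compatible subset of a class contains two crossing chains of size \(b\).
\end{proposition}

\begin{proof}
Put \(K'=K+2\). Let the level \(\lv(\alpha)\) be the largest size of a chain of shallow roots ending at \(\alpha\). The roots of level less than \(K'\) form one class, which has no chain of size \(K'\). For every other shallow root \(\alpha\), choose a \emph{tail}: a chain of \(K'\) shallow roots of consecutive levels, ending at \(\alpha\). Classify \(\alpha\) by the sequence of labels of the \(K+1\) consecutive steps of its tail. By Lemmas~\ref{lem:labels} and~\ref{lem:grid}(b), the tails of two roots of one class do not cross.

Let \(\alpha_1\prec\dots\prec\alpha_{2q}\) and \(\beta_1\prec\dots\prec\beta_{2q}\) be crossing chains in a compatible subset of one class, with \(q\geq K'\). Assume \(\lv(\alpha_q)\leq\lv(\beta_q)\). For \(i\leq q\), let \(\gamma_i\) be the first root of the tail of \(\alpha_i\). Some root of this tail is comparable with a root of the tail of \(\beta_{2q}\). The latter has greater level, so \(\gamma_i\prec\beta_{2q}\).

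If \(i+K'\leq k\leq q\), then \(\lv(\gamma_k)>\lv(\alpha_i)\). Also \(\alpha_i\nprec\gamma_k\), since \(\alpha_i\) crosses \(\beta_{2q}\). So \(\alpha_i\) crosses \(\gamma_k\). Keep only the indices divisible by \(K'\). By Lemma~\ref{lem:width}, we can then keep \(r\geq\lfloor q/K'\rfloor/\omega\) of them for which the \(\gamma_i\) form a chain. After renumbering,
\[
 \gamma_1\prec\dots\prec\gamma_r,\qquad\gamma_i\prec\alpha_i,\qquad\alpha_i\text{ crosses }\gamma_k\text{ for }i<k.
\]
For even \(i<k\) in \([2,r-1]\), the chain \(\alpha_{i-1},\alpha_i,\alpha_{i+1}\) crosses \(\gamma_k,\gamma_{k+1}\). So \(\ip{\alpha_i,\gamma_k}\in\Sigma_0\) by Lemma~\ref{lem:grid}(a), whereas \(\ip{\alpha_k,\gamma_k}\geq1\). Applying \eqref{eq:poly} to the polynomials \(Q_{\Sigma_0}(\ip{\,\cdot\,,\gamma_k})\) gives \(r=n^{O(1)}\), and hence \(q=n^{O(1)}\).
\end{proof}

From now on, a \emph{class} is one of the deep or shallow classes just constructed, and \(b\geq2\) is fixed. The classes cover \(\Phi^+\). The conclusion of Proposition~\ref{prop:shallow} holds for deep classes too. Let \(h_T(A)\) be the largest size of a chain in \(T\cap A\).

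\begin{lemma}
\label{lem:heights}
Let \(T\) be a class, and let \(J,J'\) be ideals with compatible union. If \(h_T(J\setminus J')\geq b\), then
\[
 h_T(J'\setminus J)<b\qquad\text{and}\qquad h_T(J)\geq h_T(J')+h_T(J\setminus J')-2b.
\]
In particular, \(h_T(J)\leq h_T(J')\) implies \(h_T(J\setminus J')\leq2b\).
\end{lemma}

\begin{proof}
The first inequality holds because the two differences cross. The second is clear if \(h_T(J')<b\). Otherwise, take longest chains \(\alpha_1\prec\dots\prec\alpha_r\) in \(T\cap(J\setminus J')\) and \(\beta_1\prec\dots\prec\beta_h\) in \(T\cap J'\). The first \(b\) roots of the former do not cross the last \(b\) roots of the latter, and no \(\alpha_i\) is below a \(\beta_k\). So \(\beta_{h-b+1}\prec\alpha_b\), and \(\beta_1,\dots,\beta_{h-b+1},\alpha_b,\dots,\alpha_r\) is a chain in \(T\cap J\).
\end{proof}

\section{The fine coloring}

Call an ordered pair \((\alpha,\beta)\) of distinct shallow roots \emph{admissible} if \(\beta\notin D(\alpha)\) and \(D(\alpha)\cup\{\beta\}\) is compatible. Then \(\beta\) crosses every root of \(D(\alpha)\setminus D(\beta)\). We do not require \(\alpha\) and \(\beta\) to be compatible. Abbreviate \(h_T(D(\alpha))\) to \(h_T(\alpha)\).

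\begin{theorem}
\label{thm:fine}
There is a coloring \(\kappa\) of the shallow roots with \(\exp(n^{O(1)})\) colors such that every admissible pair with \(\kappa(\alpha)=\kappa(\beta)\) satisfies \(|D(\alpha)|<|D(\beta)|\), and \(h_T(\alpha)\leq h_T(\beta)\) for all classes \(T\).
\end{theorem}

We first separate roots whose ideals are close, and then roots whose ideals are far apart.

\begin{lemma}
\label{lem:depth}
Let \(L\geq1\) and \(\alpha\in\Phi^+\). If \(|D(\alpha)|\leq L\) and \(\alpha\) has index at most \(L\) in every pencil containing it, then \(\ell(s_\alpha)\leq(nL)^{O(1)}\).
\end{lemma}

\begin{proof}
The set \(\Inv(s_\alpha)\) has the order-reversing involution \(\gamma^*=-s_\alpha\gamma=2\ip{\gamma,\alpha}\alpha-\gamma\), which fixes \(\alpha\). In particular \(\ip{\gamma,\alpha}>0\) on this set, and at most \(2L+1\) of its roots are comparable with \(\alpha\). Let \(N\) be the set of the others, which cross \(\alpha\). A pencil \(X\) containing \(\alpha\) meets \(\Inv(s_\alpha)\) in \(2\iota_X(\alpha)+1\) roots. Any other pencil meets \(N\) in at most six roots, by Lemma~\ref{lem:collar}(b). By Lemma~\ref{lem:width}, it remains to bound the size of a chain \(\gamma_1\prec\dots\prec\gamma_r\) in \(N\). Assume \(r>K+1\).

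Put \(a_i=\ip{\gamma_i,\alpha}\in(0,1)\) and \(\delta_i=\gamma_{i+1}-\gamma_i\). Since \(\ip{\gamma_i,\gamma_k^*}=2a_ia_k-\ip{\gamma_i,\gamma_k}<1\), our chain crosses the chain \(\gamma_r^*\prec\dots\prec\gamma_1^*\), whose differences are the \(s_\alpha\delta_i\). By Lemma~\ref{lem:grid}(b), at least \(r-K-1\) indices satisfy
\[
 0=\ip{\delta_i,s_\alpha\delta_i}=\ip{\delta_i,\delta_i}-2\ip{\delta_i,\alpha}^2.
\]
As \(\ip{\delta_i,\delta_i}\leq0\), this means that \(\ip{\gamma_i,\gamma_{i+1}}=1\) and \(a_i=a_{i+1}\). All \(\delta_i\) have positive height, and these heights sum to less than \(\hgt(\gamma_r)<2\hgt(\alpha)\). So one such index has \(\hgt(\delta_i)<2\hgt(\alpha)/(r-K-1)\).

For this index, \((s_{\gamma_i}s_{\gamma_{i+1}})^t\alpha=\alpha-2ta_i\delta_i\). These roots have product \(1\) with \(\alpha\). For \(t\geq1\) they lie below \(\alpha\), because differences of steps lie in \(V^+\). For \(t\leq(r-K-1)/4\) they have positive height, and so belong to \(D(\alpha)\). Hence \(r\leq4L+K+4\).
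\end{proof}

\begin{lemma}
\label{lem:near}
For \(L\geq1\) and \(\alpha\in\Phi^+\), at most \(\exp((nL)^{O(1)})\) shallow roots \(\beta\) satisfy \(|D(\alpha)\triangle D(\beta)|\leq L\).
\end{lemma}

\begin{proof}
Any two such roots satisfy \(|D(\beta)\triangle D(\beta')|\leq2L\). So their chains have size at most \(2L+1\), and it suffices to bound their antichains. In an antichain, products of distinct roots are less than \(1\). We show that these products form a set \(\Sigma\) of size \(\exp((nL)^{O(1)})\). Then \eqref{eq:poly}, applied to the polynomials \(Q_\Sigma(\ip{\,\cdot\,,\beta})\), bounds the antichain by \((|\Sigma|+1)^n\).

If \(\beta,\beta'\) cross, their product is in \(\Sigma_1\). Otherwise \(-\beta'\prec\beta\), and Lemma~\ref{lem:midpoint} gives positive roots \(\gamma=u\beta\) and \(\gamma'=u\beta'\) with
\begin{equation}
 \ip{\gamma,\eta}+\ip{\gamma',\eta}\leq0\quad\text{for all }\eta\in\Phi^+.
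 \label{eq:mid}
\end{equation}
We check that \(\gamma\) satisfies the hypotheses of Lemma~\ref{lem:depth} with \(2L+32\) in place of \(L\). By symmetry so does \(\gamma'\). This leaves only \(\exp((nL)^{O(1)})\) possible pairs \((\gamma,\gamma')\), as required.

If \(\eta\in D(\gamma)\), then \(-\eta\prec\gamma'\) by \eqref{eq:mid}. So the positive one of \(\pm u^{-1}\eta\) lies in exactly one of \(D(\beta)\) and \(D(\beta')\). Hence \(|D(\gamma)|\leq2L\).

Let \(X\ni\gamma\) be a pencil of order at least \(7\), and take \(w\in U_{\gamma'}\). Since \(-\gamma\prec\gamma'\), the root \(\gamma'\) is oblique to \(X\), with narrow side \(U_{\gamma'}\). By \eqref{eq:mid}, no root of \(X\) lies in \(D(\gamma')\). So \(d_X(1,w)\leq6\) by Lemma~\ref{lem:collar}. Now let \(X'\ni\beta\) be the pencil in the plane of \(u^{-1}X\). It misses \(D(\beta)\), so it has at most \(2L\) roots in \(D(\beta')\). The same lemma gives \(d_X(u,w)=d_{X'}(1,u^{-1}w)\leq2L+6\). Thus \(d_X(1,u)\leq2L+12\). Since \(\beta\) is shallow, \(U_\gamma=uU_\beta\) has an element within \(d_X\)-distance \(21\) of \(u\). By \eqref{eq:index}, \(\iota_X(\gamma)\leq2L+32\).
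\end{proof}

\begin{lemma}
\label{lem:stamp}
For each class \(T\), there is a coloring \(\lambda_T\) of the shallow roots with \(\exp(n^{O(1)})\) colors such that \(\lambda_T(\alpha)\neq\lambda_T(\beta)\) for every admissible pair with \(h_T(\beta)<h_T(\alpha)\).
\end{lemma}

\begin{proof}
Write \(h=h_T\). If \(h(\alpha)>b\), choose a longest chain in \(T\cap D(\alpha)\), let \(\rho(\alpha)\) be its \((h(\alpha)-b)\)-th root, and put \(G(\alpha)=T\cap D(\rho(\alpha))\). Then \(h(G(\alpha))=h(\alpha)-b-1\). Form a digraph whose vertices are the sets \(G(\alpha)\), with an arrow \(G(\alpha)\to G(\beta)\) for each admissible pair with
\[
 b<h(\beta)\leq h(\alpha)-3b.
\]
It has no loops. We claim that its out-degrees are at most \(\exp(n^{O(1)})\). Granting this, color it properly. Let \(\lambda_T(\alpha)\) consist of \(h(\alpha)\bmod3b\) and the color of \(G(\alpha)\), with a special symbol in place of the latter if \(h(\alpha)\leq b\). This coloring has the required property.

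To prove the claim, fix a vertex \(G\) and a longest chain \(\gamma_1\prec\dots\prec\gamma_r\) in it. Consider an arrow arising from \((\alpha,\beta)\) with \(G(\alpha)=G\). For some \(i\leq h(\beta)\), the roots \(\gamma_1,\dots,\gamma_i\) lie in \(D(\beta)\), and the remaining ones cross \(\beta\). Since \(r-i\geq2b-1\geq b\), Lemma~\ref{lem:heights} applies to \(J=D(\rho(\alpha))\) and \(J'=D(\beta)\). It gives
\[
 \rho(\beta)\in G\qquad\text{and}\qquad i\leq h(\beta)\leq i+2b.
\]
For each value of \(h(\beta)\), the possible roots \(\rho(\beta)\) form an antichain in \(G\). They yield at most \(\omega\) sets \(G(\beta)\) if \(T\) is shallow, and at most one if \(T\) is deep, by \eqref{eq:twins}. So it suffices to bound the number of values of \(i\).

For each value \(k\geq1\) that occurs, choose a corresponding root \(\beta_k\). Thus \(\gamma_k\prec\beta_k\), and \(\beta_i\) crosses \(\gamma_k\) for \(i<k\). If \(\gamma_k\) is shallow, put \(p_k=Q_{\Sigma_1}(\ip{\,\cdot\,,\gamma_k})\). Otherwise \(\gamma_k\) is deep in a unique pencil \(X_k\), and we multiply this polynomial by a linear form vanishing on \(X_k\) but not at \(\beta_k\). A shallow root crossing \(\gamma_k\) either has product in \(\Sigma_1\) with it or lies in \(X_k\). So \(p_k(\beta_i)=0\) for \(i<k\), while \(p_k(\beta_k)\neq0\). By \eqref{eq:poly}, at most \((|\Sigma_1|+2)^n\) values \(k\geq1\) occur.
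\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Let \((\alpha,\beta)\) be admissible, with \(\lambda_T(\alpha)=\lambda_T(\beta)\) for all \(T\). Then \(h_T(\alpha)\leq h_T(\beta)\) for all \(T\). We bound the size of \(A=D(\alpha)\setminus D(\beta)\).

If \(T\) is shallow, then \(|A\cap T|\leq2b\omega\) by Lemmas~\ref{lem:heights} and~\ref{lem:width}. Suppose that \(T\) is deep and meets \(A\). Let \(\gamma'\) be the last root of a longest chain in \(T\cap D(\beta)\), and let \(X\) be the pencil in which it is deep. A root of \(A\cap T\) is not below \(\gamma'\). It is not above \(\gamma'\) either, since \(h_T(\alpha)\leq h_T(\beta)\). So it crosses \(\gamma'\) and lies in \(X\). The root \(\beta\) is oblique to \(X\) and crosses \(A\), so \(|A\cap T|\leq6\).

Summing over the classes gives \(|A|\leq L\) for a fixed \(L=n^{O(1)}\). If \(|D(\beta)|\leq|D(\alpha)|\), it follows that \(|D(\alpha)\triangle D(\beta)|\leq2L\). By Lemma~\ref{lem:near}, some coloring \(\mu\) with \(\exp(n^{O(1)})\) colors distinguishes all distinct shallow roots satisfying this last inequality. Take \(\kappa=(\mu,(\lambda_T)_T)\).
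\end{proof}

\begin{corollary}
\label{cor:trees}
Let \(M\) be the largest finite entry of the Coxeter matrix. Then \(W\), with its word metric, embeds isometrically in an \(\ell^1\)-product of \(\exp(n^{O(1)})+O(n^3M)\) trees.
\end{corollary}

\begin{proof}
If two shallow roots cross, the pair is admissible in both orders, so \(\kappa\) distinguishes them. Color every other root by its deep class and its position in the pencil where it is deep. No two walls of one color cross, so they are the edges of a tree, as in \cite{DJ}. The word metric counts separating walls, so it is the sum of the distances in these trees.
\end{proof}

\section{The upper bound}

\begin{theorem}
\label{thm:main}
There is an absolute constant \(C\) such that \(\dim W\leq n^C\) for every Coxeter system \((W,S)\) of rank \(n\geq2\).
\end{theorem}

\begin{proof}
Order each deep class \(T\) by increasing \(|T\cap D(\alpha)|\). Order each shallow class \(T\) lexicographically by increasing \((h_T(\alpha),|D(\alpha)|)\). Break ties arbitrarily.

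Put \(d=(2b+1)\omega\), and let \(N\geq2\) bound the number of colors of \(\kappa\). There are \(t=\lceil3(d+1)^2\ln N\rceil\) sets of colors \(P_1,\dots,P_t\) such that, given one color and at most \(d\) others, some \(P_k\) contains the first and none of the others. To see this, put each color in each set independently with probability \(1/(d+1)\). There are at most \(N^{d+1}\) requirements, and a given set meets a given requirement with probability greater than \(1/(3(d+1))\). A union bound applies.

We take the extensions \(L_T\) for the deep classes \(T\), and the extensions \(L_{T\cap\kappa^{-1}(P_k)}\) for the shallow classes \(T\) and \(k\leq t\). There are \(n^{O(1)}\) of them. Given \(x\nleq y\), we must find one that puts \(y\) below \(x\). Follow a reduced word for \(x\) up to its first prefix \(z\) with \(z\nleq y\). Then \(\Inv(z)\setminus\Inv(y)\) is a single root \(\alpha\), and \(D(\alpha)\subseteq\Inv(y)\). Since \(z\leq x\), it suffices to find one of our sets \(F\) that contains \(\alpha\) and has no root of \(\Inv(y)\setminus\Inv(z)\) before \(\alpha\).

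Suppose that \(\alpha\) is not shallow. Then it has index at least \(21\) in a pencil \(X=\{\beta_1,\dots,\beta_m\}\); let \(T\) be its class. The sectors of \(z\) and of the preceding prefix differ by \(\alpha\). After possibly reversing the numbering, we thus have \(\Inv(z)\cap X=\{\beta_1,\dots,\beta_k\}\) with \(\alpha=\beta_k\). Then \(\Inv(y)\cap X=\{\beta_1,\dots,\beta_{k-1}\}\), and \(\beta_{k-1}\) is deep in \(X\). A root \(\gamma\in T\cap(\Inv(y)\setminus\Inv(z))\) lies outside \(X\), so it is comparable with \(\beta_{k-1}\). It lies outside \(\Inv(z)\), so \(\beta_{k-1}\prec\gamma\). By \eqref{eq:twins},
\[
 |T\cap D(\gamma)|>|T\cap D(\beta_{k-1})|=|T\cap D(\alpha)|.
\]
So \(\gamma\) comes after \(\alpha\), and \(F=T\) works.

Suppose that \(\alpha\) lies in a shallow class \(T\). Let \(E\) be the set of roots of \(T\cap(\Inv(y)\setminus\Inv(z))\) that come before \(\alpha\). For \(\beta\in E\), the pair \((\alpha,\beta)\) is admissible, so \(\kappa(\beta)\neq\kappa(\alpha)\) by Theorem~\ref{thm:fine}. If \(\beta_1\prec\dots\prec\beta_r\) is a chain in \(E\), then \(\beta_1,\dots,\beta_{r-1}\in D(\beta_r)\setminus D(\alpha)\) and \(h_T(\beta_r)\leq h_T(\alpha)\). Lemma~\ref{lem:heights} gives \(r\leq2b+1\), so \(|E|\leq d\). Some \(P_k\) therefore contains \(\kappa(\alpha)\) and misses \(\kappa(E)\), and \(F=T\cap\kappa^{-1}(P_k)\) works.
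\end{proof}

\section{Beyond the Tits cone}

A subset of \(\Phi^+\) is closed if it contains every root that is a nonnegative combination of two of its elements. It is biclosed if its complement is closed as well. Dyer's extended weak order is the inclusion order on biclosed sets, and the finite biclosed sets are the inversion sets \cite{DyerWeak}. Theorem~\ref{thm:main} does not extend to this larger poset.

\begin{proposition}
The extended weak order of the Coxeter group of rank \(4\) with \(m_{st}=\infty\) for all \(s\neq t\) has infinite dimension.
\end{proposition}

\begin{proof}
The element \(s_1s_2s_3\) negates \(v=\alpha_1-\alpha_2+\alpha_3\). Hence \(u=(s_1s_2s_3)^2\) preserves the linear form
\[
 f(x)=\ip{x,v}+c_4=c_1-3c_2+c_3,\qquad x=\textstyle\sum_ic_i\alpha_i.
\]
Reflections preserve the parity of each coordinate, so \(f\) is odd on the roots of \(\Phi_{\{1,2,3\}}\). It vanishes on the distinct positive roots \(\beta_k=u^k\alpha_4\), for \(k\geq0\). Since \(\Inv(u^ks_4)=\Inv(u^k)\cup\{\beta_k\}\), this inversion set meets \(\ker f\) only in \(\beta_k\). As inversion sets are biclosed, so are
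\[
 A_k=\{\beta\in\Phi^+:f(\beta)<0\}\cup\{\beta_k\},\qquad
 B_k=\{\beta\in\Phi^+:f(\beta)\leq0\}\setminus\{\beta_k\}.
\]
We have \(A_k\subseteq B_l\) exactly when \(k\neq l\). A realizer must put \(B_k\) below \(A_k\) for every \(k\), and no linear extension does so for two values of \(k\).
\end{proof}

\end{document}
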